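\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Qp}{\mathbb Q_p}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P^1}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\XX}{\mathcal X}
\newcommand{\rb}{\overline\rho}
\newcommand{\Vb}{\overline V}
\newcommand{\e}{\mathbf e}
\newcommand{\vr}{v_\varrho}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sM}{\mathsf M}
\newcommand{\sh}{\mathsf h}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
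\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Wild potentially Barsotti--Tate representations]{Potentially Barsotti--Tate Galois Representations of Wild Supercuspidal Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Notation, terminology, and results}

Let $p\ge5$ be a prime. We write $\omega$ for the mod-$p$ cyclotomic character of $G_{\Qp}$, $\omega_2$ for a fundamental character of level two, and $\mu_\lambda$ for the unramified character taking arithmetic Frobenius to $\lambda$. The semisimple representation with determinant $\omega^b$ and inertial characters $\omega_2^b,\omega_2^{pb}$ is denoted $\ind\omega_2^b$. For integers $b$ and $a\ge0$, and $\lambda\in\overline\F_p$, put
$$\rb(b,a;\lambda)=\omega^b\otimes\begin{cases}\omega^a\mu_{1/\lambda}\oplus\mu_\lambda&\text{if }a>0,\ \lambda\ne0,\\ \ind\omega_2^a&\text{if }a>0,\ \lambda=0,\\ \mu_y\oplus\mu_{1/y}&\text{if }a=0,\ \lambda=y+1/y.\end{cases}$$
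An argument $\lambda\in\overline\Z_p$ is to be replaced by its reduction. Congruences between elements of $\Z_p$ are modulo $p$, and $[P]$ is $1$ or $0$ according as $P$ is true or false.

Let $\tau$ be the restriction to inertia of an irreducible two-dimensional Weil representation. The latter is induced from a character $\theta$ of a quadratic extension $L/\Qp$. Let $d=p^n$ be the order, on wild inertia, of the ratio of $\theta$ to its conjugate. We study potentially Barsotti--Tate representations of $G_{\Qp}$ with Hodge--Tate weights $(0,1)$, Galois type $\tau$, and a fixed determinant. After a twist, this determinant reduces to a power of $\omega$. If $\rb$ has only scalar endomorphisms, let $R(\rb,2,\tau)$ be the corresponding deformation ring. Its coefficient ring $\OO$, with maximal ideal $\mm$ and residue field $\F$, will be enlarged whenever convenient.

The Weil--Deligne representation is determined by these data if $L$ is unramified. If $L$ is ramified there are two choices, exchanged by $\mu_{-1}$, and we fix one. Every Hodge filtration is then admissible, so our representations form a family $V_x$ indexed by $x\in\PP(\overline{\mathbb Q}_p)$. Let $\Vb_x$ be the semisimplified reduction of $V_x$.

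When $n=0$ the type is a twist of a tame one. For such types and reducible $\rb$ over $\F_p$, Savitt \cite{Sa1} listed the possible $\rb$ and showed that $R(\rb,2,\tau)$ is a quotient of $\OO[[X]]$. He later computed the rings for all tame types \cite{Sa2}. The application to modularity in \cite{Sa1} has been superseded by \cite{Ki3}, which allows any type. The local problem is less well understood for wild types. A few of them were treated at $p=3$ in \cite{BCDT}. The Breuil--M\'ezard formula \cite{Ki4,Pa} gives the multiplicity of the special fibre, and Rozensztajn \cite{Ro} showed that the generic fibre is an open subset of $\PP$ of bounded complexity. The closest result to ours is due to An \cite{An}. He uses ghost series to count the irreducible components for wild \emph{principal series} types, in all weights, when $p\ge11$ and $\rb$ is reducible and very generic. His components are distinguished by Frobenius slopes, which are constant in our situation.

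We compute $\Vb_x$ for every $n\ge1$ and every $x$, with no genericity hypothesis. From now on $n\ge1$. The valuation $v$ is normalized so that $v(q-1)=1$ for a primitive $d$th root of unity $q$; thus $v(p)=e:=d-d/p$. The usual valuation of an integer is denoted $v_p$.

\begin{thm}\label{main1}
Suppose that $L$ is unramified, and that $\tau$ has semisimplified reduction $\omega_2^M\oplus\omega_2^{pM}$. For $0\le m\le d$ put
\begin{gather*}
M_m=M+p(d-1)-(p-1)m=(p+1)j_m+h_m\quad\text{with }0\le h_m\le p,\\
t_m=\sum_{j=1}^m p^{v_p(j)}-2\left\lfloor\frac{h_0+2m}{p+1}\right\rfloor .
\end{gather*}
There are a coordinate $x$ and constants $\alpha_m,\beta_m$, with $v(\alpha_m)=t_m$ for $m<d$ and $\alpha_d=\beta_0=0$, such that the following hold.
\begin{enumerate}
\item If $m<d$, $2\le h_m\le p-1$ and $v(x)=-t_m$, then
$$\Vb_x\cong\rb(j_m+1,h_m-1;\alpha_mx),$$
with one exception. If $h_m=2$ and $p\nmid m(m-1)$, the circles for $m$ and $m-2$ coincide. On this circle $\Vb_x\cong\rb(j_m+1,1;\alpha_mx+\beta_m/x)$, where $v(\beta_m)=-t_m$.
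\item If $h_m=1$ and $\alpha_mx+\beta_m/x$ is integral, then $\Vb_x\cong\rb(j_m+1,0;\alpha_mx+\beta_m/x)$. Here $v(\beta_m)=-t_{m-1}$ if $m>0$.
\item For all other $x$ we have $\Vb_x\cong\ind\omega_2^{M_m+p}$. Here $m<d$ is the least index with $h_m\neq0$ and $v(x)>-t_m$, or $m=d$ if there is no such index.
\end{enumerate}
\end{thm}

The characters $\omega^{h_m+j_m},\omega^{1+j_m}$ in (1) are those which \cite{Sa1} attaches to the tame type with exponent $M_m$. In this sense a wild type behaves like a string of $d$ tame types.

\begin{thm}\label{main2}
Suppose that $L$ is ramified. Put $\kappa=(p-1)/2$. Let $\iota=0$ if the semisimplified reduction of $\tau$ is a sum of powers of $\omega$, and $\iota=1$ otherwise. There is a coordinate $x$ for which $V_{-x}$ is the twist of $V_x$ by the quadratic character of $L$, and there are an integer $b_0$ and nonzero constants $a_i$ $(0\le i<d/p)$ with
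$$v(a_{i-1})-v(a_i)=p^{1+v_p(i)}-\frac{p+3}2\qquad(0<i<d/p),$$
such that the following hold. Write $\rb_a(\lambda)=\rb(\frac{b_0-a}2,a;\lambda)$.
\begin{enumerate}
\item Suppose that $v(x/a_i-1)\ge1+\iota$. Let $j$ be the largest integer such that $j+\iota$ is odd and $j\le\min(\kappa,v(x/a_i-1))$. Then
$$\Vb_x\cong\rb_{\kappa-j}\bigl(\beta_{ij}(x/a_i-1)\bigr),$$
where $\beta_{ij}$ is a constant of valuation $-j$.
\item Suppose that neither $x$ nor $-x$ is as in (1). If $\iota=0$, then $\Vb_x\cong\rb_{\kappa+1}(0)$. If $\iota=1$, then $\Vb_x\cong\rb_\kappa\bigl(\beta\prod_i\frac{a_i-x}{a_i+x}\bigr)$, for a unit constant $\beta$, whenever the product is integral. (It is integral for $x$ or for $-x$.)
\end{enumerate}
\end{thm}

Put $\XX(\rb)=\{x:\Vb_x\cong\rb^{\,\rm ss}\}$. Call $\rb$ \emph{good} if it has the prescribed determinant, has only scalar endomorphisms, and is not an extension of a character $\chi$ by $\chi\omega$.

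\begin{cor}\label{rings}
Let $\rb$ be good. The normalization of $R(\rb,2,\tau)$ is the ring of power-bounded functions on the set $\XX(\rb)$ given by Theorem \ref{main1}, or on the set $\XX(\rb)\sqcup\XX(\rb\otimes\mu_{-1})$ given by Theorem \ref{main2}.

Suppose further that $\rb$ has inertial characters $\omega^{a+b},\omega^b$ with $2\le a\le p-3$, and that $\rb^{\,\rm ss}$ is not induced from $L$. Then $R(\rb,2,\tau)/\mathfrak p\cong\OO[[X]]$ for every minimal prime $\mathfrak p$. If $L$ is ramified, there are $2p^{n-1}$ minimal primes. If $L$ is unramified, there is one for each $m<d$ with $\{\omega^{h_m+j_m},\omega^{1+j_m}\}=\{\omega^{a+b},\omega^b\}$.
\end{cor}

\begin{example}
In Theorem \ref{main1}, an index $0<m<d$ with $4\le h_m\le p-1$ gives a component with normalization $\OO[[X,Y]]/(XY-(q^m-1))$. An index $1<m<d-1$ with $h_m=1$ and $p\nmid m$ gives a component whose generic fibre is $\PP$ minus four discs. In Theorem \ref{main2} with $\iota=0$, the ring attached to $\rb_{\kappa+1}(0)$ has just two components, and the generic fibre of each is $\PP$ minus $2p^{n-1}$ discs.
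\end{example}

\begin{remark}
We do not treat $p=3$ or reducible Weil representations. We determine only the valuations of the constants, and we do not describe how the components meet. For extensions of $\chi$ by $\chi\omega$, the theorems give $\XX(\rb)$ but not its partition by extension class.
\end{remark}

\section{Deformation theory}

\subsection{Deformation spaces in the projective line}\label{spaces}
Each $V_x$ is irreducible. So for good $\rb$, Ribet's lemma shows that $V_x$ has a lattice reducing to $\rb$ exactly when $x\in\XX(\rb)$. We use the following results of Rozensztajn \cite[\S5]{Ro}.
\begin{itemize}
\item The set $\XX(\rb)$ has finitely many connected components. Each is the complement in $\PP$ of finitely many closed discs of rational radius.
\item The parameter $x$ identifies $\XX(\rb)$ with the part of the generic fibre of $R(\rb,2,\tau)$ having the chosen Weil representation.
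\end{itemize}
As $R(\rb,2,\tau)[1/p]$ is regular \cite{Ki2}, this gives the first assertion of Corollary \ref{rings} (see \cite[\S3.1]{Ro}). It also matches minimal primes with connected components.

\subsection{Multiplicities}
Let $\sigma(\tau)$ be the representation of ${\rm GL}_2(\Z_p)$ attached to $\tau$, and $\overline\sigma(\tau)$ its semisimplified reduction. For $1\le a\le p-1$ and $b\in\Z/(p-1)$, let $e_{a,b}$ be the multiplicity of ${\rm Sym}^{a-1}\otimes\det^b$ in $\overline\sigma(\tau)$, plus that of ${\rm Sym}^{p-1}\otimes\det^b$ if $a=1$. Let $\rb$ be a nonsplit extension of $\omega^b\mu_\lambda$ by $\omega^{a+b}\mu_{1/\lambda}$, with $\lambda\ne\pm1$ if $a\in\{1,p-1\}$. The Breuil--M\'ezard formula \cite{Ki4,Pa} says that $R(\rb,2,\tau)\otimes\F$ has Hilbert--Samuel multiplicity $e_{a,b}$. In particular $R(\rb,2,\tau)$ has at most $e_{a,b}$ minimal primes.

\begin{lemma}\label{length}
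If $L$ is ramified, then $\sum e_{a,b}=2(p-1)d/p$. If $L$ is unramified, then
$$\sum e_{a,b}=\#\{m<d:h_m\in\{1,p\}\}+2\,\#\{m<d:2\le h_m\le p-1\}.$$
\end{lemma}

\begin{proof}
The sum is the length of $\overline\sigma(\tau)$. We compute its Brauer character from the construction of types in \cite[\S19]{BH}.

If $L$ is ramified, $\sigma(\tau)$ is induced from a character of a subgroup of index $(p^2-1)d/p$ whose $p$-regular elements are central. Its Brauer character is therefore $d/p$ times that of a sum of $p-1$ principal series of ${\rm GL}_2(\F_p)$. Each of these has length two.

If $L$ is unramified, $\sigma(\tau)$ has dimension $(p-1)d$. Its Brauer character is $0$ on split regular elements, and $(-1)^{n+1}(z^M+z^{pM})$ on $z\in\F_{p^2}\smallsetminus\F_p$. Since $d\equiv(-1)^n \pmod{p+1}$, summing a geometric series gives $\sum_{m<d}z^{M_m}=(-1)^nz^M$. So the Brauer character is the sum of the Deligne--Lusztig characters of degree $p-1$ with exponents $M_m$, $m<d$. Such a character has virtual length $0$ if $h_m=0$, length $1$ if $h_m\in\{1,p\}$, and length $2$ otherwise.
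\end{proof}

\subsection{Strategy of the calculation}
We compute $\Vb_x$ directly on certain circles and discs, and at one point of each remaining region. We then compare with the Breuil--M\'ezard formula, as is done in \cite{An}, to see that nothing has been missed.

Work in the Berkovich line. Call an open disc \emph{isolated} if $\Vb_x$ is constant on it, and this value occurs in only finitely many residue discs at its boundary point. Let $e_L$ be the ramification index of $L$.

\begin{prop}\label{count}
Suppose that for each $(a,b)$, and all but finitely many $\lambda$, we are given $n_{a,b}$ isolated discs with reduction $\omega^{a+b}\mu_{1/\lambda}\oplus\omega^b\mu_\lambda$. Suppose that $e_L\sum n_{a,b}=\sum e_{a,b}$. Then $e_Ln_{a,b}=e_{a,b}$ for all $(a,b)$. Moreover, $\Vb_x$ is constant on any connected open set $\mathcal U$ which meets none of the discs and contains a point with irreducible reduction.
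\end{prop}

\begin{proof}
An isolated disc is a connected component of the corresponding $\XX(\rb)$. Hence $e_Ln_{a,b}\le e_{a,b}$, and equality must hold. For almost all $\lambda$ the given discs thus exhaust $\XX(\rb)$, so only finitely many reductions occur on $\mathcal U$.

Let $\rb$ be an irreducible one, and suppose that $\mathcal U\not\subset\XX(\rb)$. Then $\XX(\rb)$ has a boundary point $\eta\in\mathcal U$. It is of type 2, and $\XX(\rb)$ meets only finitely many residue discs at $\eta$.

Consider the generic fibres of the framed deformation rings of the other reductions occurring on $\mathcal U$. They are smooth and without boundary, and have finitely many connected components. The components with the chosen Weil representation map to $\PP$ by the Hodge filtration \cite{Ki2}. One of them has image meeting two residue discs at $\eta$, and so containing $\eta$. This map is nonconstant, hence flat, hence open \cite[\S9.2]{Du}. Its image therefore meets $\XX(\rb)$. The preimage of $\XX(\rb)$ is then a nonempty open set, so it contains a classical point, which is absurd.
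\end{proof}

\section{Review of Kisin modules with descent data}

\subsection{The module attached to $V_x$}\label{kisin}
After a twist of $p$-power order, $\det\tau$ is tame. The $p$-part of the ratio of $\theta$ to its conjugate is a character of $L^\times/\Qp^\times$. It cuts out a totally ramified cyclic extension $F/L$ of degree $d$, dihedral over $\Qp$. Let $\gamma$ generate ${\rm Gal}(F/L)$, let $\sigma$ be a reflection, and put $F^+=F^\sigma$. Choose a uniformizer $\pi_+$ of $F^+$, with minimal polynomial $E(u)$ over $\Qp$. If $L$ is ramified, we take $\pi_+=\pi^2$ for a uniformizer $\pi$ of $F$. Put
$$u=X^2,\qquad\varrho=\frac{p-1}{2p}\in\bigl[\tfrac25,\tfrac12\bigr),\qquad S=\smat0110 .$$
The zeros of $E$ have $v(X)=\varrho$. We write $v_s$ for the Gauss valuation on the circle $v(X)=s$; on matrices it is the minimum over the entries.

The representation $V_x$ is crystalline over $F^+(\pi_+^{1/(p^2-1)})$. Its covariant module $D=D_{\rm cris}$ over this field does not depend on $x$, and Frobenius and inertia act on it through the Weil representation. So there are $\varpi$ with $v(\varpi)=e/2$, and a primitive $d$th root of unity $q=1+w$, with the following properties.
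\begin{itemize}
\item If $L$ is unramified, $D$ has a basis $\e_1,\e_2$ of eigenvectors for inertia in which $\varphi=\varpi^{-1}S$. The eigenvalues of $\gamma$ have ratio $q$.
\item If $L$ is ramified, $D$ has a basis $\e_+,\e_-$ of eigenvectors for the inertia group of $F^+$ in which $\varphi=\varpi^{-1}S^\iota$. The element $\gamma$ acts on $\e_+\pm\e_-$ by $q^{\pm1}$.
\end{itemize}

Kisin \cite[\S\S1.2, 1.3, 2.1]{Ki1} attaches to $V_x$ a $\varphi$-module $\mathcal M$ on the open unit disc with coordinate $u^{1/(p^2-1)}$, where $\varphi(u)=u^p$. On $v(X)>\varrho/p$ it consists of the $D$-valued functions whose values at the zeros of $E$ lie in the line ${\rm Fil}^0$. It carries tame descent data. Over the Robba ring in $u$, the descended module is \'etale, and its \'etale model is the \'etale $\varphi$-module of the restriction of $V_x$ to $F^+(\pi_+^{1/p^\infty})$. This field is totally wildly ramified over $\Qp$, so the restriction determines $\Vb_x$.

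We work over the $X$-disc, with bases $\mathbf b$ made of eigenvectors for the descent involution $X\mapsto-X$. All our constructions respect this parity. The \emph{matrix} of $\mathbf b$ is the $\sQ$ with $\mathbf b=\varphi(\mathbf b)\sQ$. The matrix of $\mathbf bK$ is $\varphi(K)^{-1}\sQ K$.

\subsection{Finding the reduction}
The next lemma is a version of Kedlaya's successive approximation \cite{Ke}. Bergdall and Levin \cite{BL} use the same idea to compute reductions.

\begin{lemma}\label{approx}
Let $0<s<\varrho$. Suppose that a basis of $\mathcal M$ on $s\le v(X)\le ps$ has matrix $\sQ=\sM\sh$ on the circle $v(X)=s$, where the Laurent coefficients of $\sM^{\pm1}$ lie in $\OO$. Put $\delta=v_s(\sh-1)$, and call $\mathfrak l=-v_s(\sM)-v_s(\sM^{-1})$ the \emph{loss}. Suppose that $\delta>0$, and that either
\begin{enumerate}
\item $\mathfrak l<(p-1)\delta$, or
\item $\sM$ and $\sh$ are series in $u$, and $\mathfrak l<2(p-1)s$.
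\end{enumerate}
Then $\mathcal M$ has an \'etale lattice whose matrix reduces to $\overline\sM$.
\end{lemma}

\begin{proof}
Write $\sh=1+a+b$, where $a$ collects the terms with coefficient in $\mm$. A term $cX^j$ of $b$ has $js\ge\delta$, and $j\ge2$ in case (2). So $1+b$ is invertible on the disc $v(X)\ge s$, and $v_s(\varphi(b))\ge\delta+\mathfrak l+\epsilon$. Here $\epsilon>0$ is the margin in (1) or (2).

Change basis by $(1+b)^{-1}$. The new matrix is $\sM'\sh'$, with $\sM'=\sM(1+a)$ and $v_s(\sh'-1)\ge\min(2\delta,\delta+\epsilon)$. The matrix $\sM'$ has the same loss and reduction as $\sM$. Iterating, we reach a basis whose matrix is integral, has integral inverse, and reduces to $\overline\sM$. That matrix and its inverse converge on $0<v(X)\le s$. So we can use $\varphi$ to extend the basis to $0<v(X)\le ps$.
\end{proof}

We read off $\Vb_x$ by the following standard rules, in which the basis is invariant under descent. Here and below, $*$ denotes a unit whose reduction does not depend on $x$.
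\begin{itemize}
\item If $\overline\sQ$ is antidiagonal, with entries of $u$-adic orders $n_1,n_2$, then $\Vb_x\cong\ind\omega_2^{n_1+pn_2}$.
\item Suppose that $\overline\sQ=u^b\sM$, where $\sM\in M_2(\F[[u]])$ has determinant of order $a$. Put $\lambda=\Tr\sM(0)$. If $\lambda\ne0$ or $a\le1$, then $\Vb_x\cong\rb(b,a;*\lambda)$.
\end{itemize}
Indeed, if $a>0$ and $\lambda\neq0$ there is a unit-root constituent. If $a=0$, then $\sM$ is $\varphi$-conjugate to $\sM(0)$. If $a=1$ and $\lambda=0$, we have the usual supersingular module of height one.

\section{Some lemmas on ramification}

Put $T=u$ if $L$ is unramified and $T=X$ otherwise, so that $T$ corresponds to a uniformizer of $F$. Lift $\gamma$ to a substitution $T\mapsto T+*T^2+\cdots$ with coefficients in the Witt vectors of the residue field of $L$. It preserves the ideal $(E)$, and acts on $X^c$ for $c\in\Z_{(p)}$ by the binomial series. It does not commute with $\varphi$; we use it only to study the filtration.

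Let $i(k)$ be the order of $\gamma^{p^k}(T)/T-1$ modulo $p$. By class field theory, the upper breaks of $F/L$ are $1,1+e_L,1+2e_L,\dots$. So for $k<n$,
\begin{equation}\label{breaks}
i(k)=1+e_L(p+\dots+p^k),\qquad i(k)\vr(T)=p^k-1+\vr(T).
\end{equation}
This also holds for $k=n=1$. In that case $\gamma^p(T)-T=*pT^2+\cdots$ is divisible by $T^2E$, and the quotient must be a unit.

\begin{lemma}\label{normal}
If $L$ is unramified, the coefficients of $1$ and $u$ in $(\gamma-1)(1/u)$ are units. If $L$ is ramified, we can choose $\pi$ and the lift so that $\gamma(1/X)=1/X+1+O(X^{p+1})$.
\end{lemma}

\begin{proof}
Write $(\gamma-1)(1/T)=*+cT+\cdots$. We have $(\gamma-1)T^j=*jT^{j+1}+\cdots$. So modulo $p$,
$$(\gamma^p-1)(1/T)=(\gamma-1)^p(1/T)=*cT^p+\cdots.$$
This series has order $i(1)-1=pe_L$. Hence $c$ is a unit exactly when $e_L=1$.

If $e_L=2$, rescale $1/\pi$ and add suitable multiples of $\pi,\dots,\pi^{p-1}$. We obtain $y\in F$ with $\gamma y\equiv y+1\pmod{\pi^{p+1}}$. Now replace $1/\pi$ by $(y-\sigma y)/2$.
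\end{proof}

We make this choice from now on. The next operator is an analogue of the $p$-curvature of a connection. Put $\mu=(\gamma^pT-T)/(\gamma T-\gamma^{-1}T)$. This is an integral power series, congruent modulo $p$ to a unit times $X^{2p}$, so $\vr(\mu)=p-1$. On any module with a semilinear action of $\gamma$, define
$$\Psi=\gamma^p-1-\mu(\gamma-\gamma^{-1}).$$

\begin{lemma}\label{psi}
Let $f$ be $X^c$ times a function on the circle $v(X)=\varrho$. Then $\vr(\Psi f)>\vr(f)+p$. If $\gamma\e=q^{\pm1}\e$, then $\Psi(f\e)=\pm(q^p-1-2w\mu)f\e$ up to terms of valuation $>\vr(f)+p$.
\end{lemma}

\begin{proof}
We use Taylor's formula in $T$. It gives $(\gamma^p-1)f=(\gamma^pT-T)f'$ up to valuation $\vr(f)+2(p-1)$. It gives $(\gamma-\gamma^{-1})f=(\gamma T-\gamma^{-1}T)f'$ up to valuation $\vr(f)+3\vr(T)$. As $3\varrho>1$, the first claim follows. For the second, replace $\gamma$ by $q^{\pm1}\gamma$ and use $v(q^p-1)\ge p$.
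\end{proof}

Note that $\vr(q^p-1-2w\mu)=p$. This value is attained by the term in $X^{2p}$, possibly by the constant term, and by no other.

\begin{lemma}\label{sen}
Let $Q\in\OO[[T]]$ have Weierstrass degree $m$, with $0<m<d$, and suppose that its zeros lie on the circle $v(X)=\varrho$. Put $k=v_p(m)$. Then for every $\alpha\in\OO[[T]]$,
$$\vr(\gamma Q/Q-\alpha)\le p^k-1+\vr(T).$$
\end{lemma}

\begin{proof}
We first recall an argument of Sen \cite{Se}: if $g\in\overline\F[[T]]$ has order $m$, then $(\gamma-1)g$ has order at most $m+i(k)$. Expand $g$ in the elements $x_l=\prod_{j<l}\gamma^jT$, $l\ge m$. The order of $(\gamma-1)x_l$ is $l+i(v_p(l))$. By \eqref{breaks}, those of these orders which are at most $m+i(k)$ are distinct, and the assertion follows.

Suppose that the lemma fails. Choose $\pi_1\in\OO$ of valuation $\vr(T)$. Then $f=Q/Q(0)$ is a unit of $\OO[[T/\pi_1]]$. In this ring $\gamma f/f\equiv\alpha$ modulo a constant of valuation $>i(k)v(\pi_1)$, and we may take this constant to divide $p$.

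Now $\OO/p$ is a quotient of a discrete valuation ring $\OO^\flat$ of characteristic $p$. Lift $\pi_1$, $\alpha$ and $f$ to $\OO^\flat$. Modulo $T^{i(k)+1}$, the series $\gamma f/f$ in $T$ then has integral coefficients and reduces to $\overline\alpha$, which agrees with $\gamma\overline Q/\overline Q$ to this order. The map $f\mapsto\gamma f/f$ is an endomorphism of the algebraic group over $\F$ of principal units modulo $T^{i(k)+1}$, so its image is closed. Hence
$$\gamma\overline Q/\overline Q\equiv\gamma f_0/f_0\pmod{T^{i(k)+1}}$$
for a principal unit $f_0\in\overline\F[[T]]$. Taking $g=\overline Q/f_0$ contradicts the first paragraph.
\end{proof}

Let $F'\subset F$ be the subfield of index $p$ containing $L$, and put $F^\circ=\ker\Tr_{F/F'}$. The cyclotomic polynomial $\Phi=\Phi_d$ satisfies $\Phi(\gamma)F^\circ=0$ and $v(\Phi'(q))=ne-d/p$.

Suppose for the moment that $L$ is unramified, and put $\OO_0=\OO_L[q]$, a ring with uniformizer $w$. For $j\in\Z_{(p)}$, let $\Omega_j$ generate the $q$-eigenspace of $\gamma$ in $\OO_0\otimes_{\OO_L}\pi_+^j\OO_F$. Let $\nu(j)$ be the valuation of its image in $\overline{\mathbb Q}_p$. By conjugation, $\nu(j)$ does not depend on the primitive root $q$. The next lemma is a form of the computation of local resolvents by Burungale, Kobayashi and Ota \cite{BKO}.

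\begin{lemma}\label{resolvent}
We have $\nu(j+1)-\nu(j)=1-[j\equiv1]$ and
$$\nu(j)+\nu(1-j)=ne+d-3d/p+[j\equiv0]+[j\equiv1].$$
\end{lemma}

\begin{proof}
As $\pi_+^d$ is a principal unit times an element of $L$, we may assume that $j\in\Z$. Put $J=\mm_F^j$. The different of $F/F'$ has exponent $d+p-2$, so
$$p^{-1}\Tr_{F/F'}J=\mm_{F'}^{\lfloor(j+p-2)/p\rfloor},\qquad J\cap F'=\mm_{F'}^{\lceil j/p\rceil}.$$
The module $J\cap F^\circ$ is free of rank one over the discrete valuation ring $\OO_L[\gamma]/\Phi(\gamma)$. By the first formula, passing from $j$ to $j+1$ multiplies it by $(\gamma-1)^{1-[j\equiv1]}$. This proves the first claim.

The two formulas also show that $J\cap F^\circ$ is $(\gamma-1)^{[j\equiv1]}$ times the projection of $J$ to $F^\circ$. Let $\mathfrak d$ be the exponent of the different of $F/L$, so that $\mm_F^{-j-\mathfrak d}$ is dual to $J$. Let $\Omega'$ generate its $q^{-1}$-eigenspace. Then $d\,\Omega_j\Omega'=\Tr_{F/L}(\Omega_j\Omega')$ is a unit times $w^{[j\equiv1]}\Phi'(q)$. Hence
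$$\nu(j)+\nu(-j-\mathfrak d)=[j\equiv1]-d/p.$$
Finally $\mathfrak d=\sum_{0<l<d}(1+i(v_p(l)))\equiv-2$, and $\sum_{0<l<d}p^{v_p(l)}=ne$. So
$$\nu(2-j)-\nu(-j-\mathfrak d)=2\varrho(\mathfrak d+2)=ne+d-2d/p+1.$$
The second claim follows from these two equations and the first claim.
\end{proof}

\subsection{Euclid's algorithm}\label{euclid}
Let $Q_0$ be a distinguished polynomial over $\OO$. Let $Q_1$ be a polynomial of smaller degree which is prime to $Q_0$ and \emph{primitive}, that is, nonzero modulo $\mm$. Repeated Weierstrass division gives
$$Q_{i-1}=R_iQ_i+w^{\ell_i}Q_{i+1},\qquad\ell_i>0,$$
with $Q_{i+1}$ primitive. The process stops when $Q_I$ is a unit and $Q_{I+1}=0$. Put $P_{-1}=0$, $P_0=1$, $P_{i+1}=R_{i+1}P_i+w^{\ell_i}P_{i-1}$, and $N_i=\ell_1+\dots+\ell_i$. Let $r_i$ be the Weierstrass degree of $P_i$. The $r_i$ increase strictly, and $Q_i$ has Weierstrass degree $\deg Q_0-r_i$.

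By induction $P_iQ_1\equiv(-1)^iw^{N_i}Q_{i+1}\pmod{Q_0}$, and the matrix
\begin{equation}\label{Ai}
A=\mat{P_i}{-y'P_{i-1}}{yQ_{i+1}}{Q_i},\qquad y=(-1)^iw^{N_i}x,\quad yy'=w^{\ell_i},
\end{equation}
has determinant $Q_0$. So whenever $A$ is integral, its columns are a basis of the lattice
$$\{(f_1,f_2):f_2\equiv xQ_1f_1\bmod Q_0\}.$$
They are always a basis after inverting $p$. Also $P_{I-1}/Q_I$ is a primitive multiple of $Q_1^{-1}$ modulo $Q_0$, and its product with $Q_1$ is $\pm w^{N_{I-1}}$.

\section{Types induced from the unramified extension}

Suppose that $L$ is unramified. Choose $c_1,c_2$ so that the $u^{c_k}\e_k$ are invariant under tame descent. Numbering the $\e_k$ suitably, we have $c_1\in M/(1-p^2)+\Z$ and $c_2\in pM/(1-p^2)+\Z$. Then $c=c_1-c_2$ may be any element of $M/(p+1)+\Z$. Put
$$H(r)=r-d+(p+1)c\in\Z,$$
so that $H(2m+1)$ and $h_m$ agree modulo $p+1$.

The filtration is spanned by $\e_1+x\Omega\e_2$, where $\gamma\Omega=q\Omega$. In the frame $(u^{c_1}\e_1,Xu^{c_2}\e_2)$, its slope is a constant multiple of $X^{2c-1}\Omega_{1-c}$. Represent this element by an odd primitive polynomial $Q_1\in\OO_0[X]$, and run Euclid's algorithm over $\OO_0$ with $Q_0=E(X^2)$. The $\ell_i$ are integers. The series $P_i$, $Q_i$ and the integer $r_i$ have the parity of $i$, and $I$ is even. Put $k_i=r_i-r_{i-1}$.

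The situation is symmetric under exchange of the two coordinates. This exchanges $P$ and $Q$, and replaces $x,r,c,H$ by $1/x,\,2d-r,\,1-c,\,p+1-H$.

\subsection{The continued fraction}
For $0<r<2d$ define
$$\ell(r)=-[H(r)\equiv0]-[H(r)\equiv1]+\begin{cases}p^{v_p(r)}&\text{if $r$ is even,}\\1+[r+2c\equiv1]&\text{if $r$ is odd.}\end{cases}$$

\begin{prop}\label{cf}
An integer $0<r<2d$ occurs among the $r_i$ if and only if $\ell(r)>0$, and $\ell_i=\ell(r_i)$. The series $P_i/X^{r_i}$ and $Q_i/X^{2d-r_i}$ have $\vr>-1$ and $v_{1/4}=0$.
\end{prop}

\begin{proof}
We bound each $\ell_i$ from above, and then compare sums.

\emph{Step 1: identities.} Let $0<i<I$, and write $\ell=\ell_i$ and $r=r_i$. The filtration is stable under $\gamma$. So with $\chi=q(\gamma X/X)^{2c-1}$ we have
$$\diag(\chi,1)\gamma(A)=AG,\qquad G=\mat{\alpha'}{y'\beta}{y\beta'}{\alpha}.$$
The series $\alpha,\alpha'$ are even and $\beta,\beta'$ are odd. Taking $y=1$ and then $y'=1$ shows that all four lie in $\OO_0[[X]]$. The series $\beta'$ for $i$ is the series $\beta$ for $i+1$. Explicitly,
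\begin{gather}
\gamma Q_i=\alpha Q_i+w^\ell\beta Q_{i+1},\qquad\gamma Q_{i+1}=\alpha'Q_{i+1}+\beta'Q_i,\label{eqQ}\\
\chi\gamma P_i=\alpha'P_i-w^\ell\beta'P_{i-1},\qquad\alpha\alpha'-w^\ell\beta\beta'=\chi\,\gamma E/E.\label{eqP}
\end{gather}

Write $\gamma X=X(1+aX^2+\cdots)$, and let subscripts on $\alpha,\alpha',\beta,\beta'$ denote Taylor coefficients. Even series are fixed by $\gamma$ modulo $X^4$. Compare terms of degree at most two. For odd $i$ we find $(\alpha_0,\alpha_0')=(q,1)$ and $\alpha_2'=w^{\ell-1}\beta_1\beta_1'$. For even $i$ we find $(\alpha_0,\alpha'_0)=(1,q)$. The result is
\begin{equation}\label{string}
w^{\ell-1}\beta_1\beta_1'=\begin{cases}q(2c-1)a-\alpha_2&\text{if $i$ is odd,}\\ \alpha_2&\text{if $i$ is even.}\end{cases}
\end{equation}
(This is an analogue of the Laguerre--Freud equations for orthogonal polynomials.) For odd $i$ we also get
\begin{equation}\label{linear}
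P_i'(0)=-w^{\ell-1}\beta_1'P_{i-1}(0).
\end{equation}

Modulo $w$ we have $\alpha=\gamma Q_i/Q_i$. So $\alpha_2\equiv-ra$ and $\alpha_2'\equiv(r+2c-1)a$. Divide the second equation of \eqref{eqQ} by $Q_{i+1}$ modulo $w$, and take the coefficient of $X^2$. This gives
\begin{equation}\label{step}
[k_{i+1}=1]\,\beta_1'\equiv*\,\bigl(H(r_i)+H(r_{i+1})-1\bigr)\pmod w,
\end{equation}
and the same computation applies for $i=0$.

\emph{Step 2: the bounds on $P_i$ and $Q_i$.} Take $v(y)=v(y')=\ell/2$. On the circle $v(X)=\varrho$, give the module the valuation $v'$ for which the columns of $A$ are orthonormal. The off-diagonal entries of $G$ have $\vr>2\varrho$, and so does $w$. Therefore $\gamma-1$ raises $v'$ by at least $2\varrho$. To leading order, it multiplies $X^j$ times a column by $(j+j_0)aX^2$, where $j_0\in\F_p$ depends only on the column. The $p$th iterate of this leading term vanishes. It follows that $\gamma^p-1$, and hence $\Psi$, raises $v'$ by more than $p-1$.

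Write a vector as $\mathbf f=\mathbf f_1+\mathbf f_2$ along the two coordinate axes. If $v'(\mathbf f_1)<v'(\mathbf f)$, then $v'(\mathbf f_1)=v'(\mathbf f_2)$, and Lemma \ref{psi} gives $v'(\Psi\mathbf f)=v'(\mathbf f_1)+p$. So in every case $v'(\mathbf f_1)>v'(\mathbf f)-1$. Applying this to the diagonal entries of the projector $A^{-1}\diag(1,0)A$, we obtain
$$\vr(P_iQ_i/E)>-1,\qquad\vr(w^\ell P_{i-1}Q_{i+1}/E)>-1.$$

A series of Weierstrass degree $r$ has $\vr\le r\varrho$. So the first inequality gives the stated bounds for $\vr$. In either of the two quotients, the coefficient of $u^{-k}$ for $k>0$ has valuation a positive integer exceeding $\frac45k-1$. This valuation is at least $k/2$, whence $v_{1/4}=0$. The second inequality gives
\begin{equation}\label{short}
(k_i+k_{i+1})\varrho<\ell_i+1.
\end{equation}

\emph{Step 3: odd $i$.} If $r+2c\not\equiv1$, then \eqref{string} shows that $\ell=1$ and that $\beta_1\beta_1'$ is a unit.

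Suppose that $r+2c\equiv1$ and $\ell\ge2$. Modulo $w^2$, the series $Q_i$ is an even unit times $X^{2d-r}(1+wf)$, where $f$ is a combination of $u^{-1}$ and $u^{-2}$ by Step 2. Also $\alpha\equiv\gamma Q_i/Q_i\pmod{w^2}$. Since $\alpha$ has no pole and $\alpha_0=q$, we get $f=*u^{-1}$. Lemma \ref{normal} now gives $\alpha_2\equiv-qra+*w\pmod{w^2}$. By \eqref{string}, $\ell=2$ and $\beta_1\beta_1'$ is a unit.

So $\ell_i\le2$ for odd $i$, and \eqref{short} shows that every $k_i$ lies in $\{1,3,5\}$. For $i$ of either parity, \eqref{step} then has the following consequences. If $H(r_i)\equiv0$, then $k_{i+1}=1$ and $w\mid\beta_1'$. If $H(r_i)\equiv1$, then $k_i=1$ and $w\mid\beta_1$. Altogether, $\ell_i\le\ell(r_i)$ for odd $i$.

On the other hand $Q_{i-1}(0)=w^{\ell_i}Q_{i+1}(0)$ for odd $i$. Hence
$$\sum_{i\text{ odd}}\ell_i=e=d+d/p-2d/p=\sum_{r\text{ odd}}\ell(r).$$
Since $\ell(r)\ge0$, this proves the proposition for odd $r$. In particular, consecutive odd $r_i$ differ by $2$ or $4$.

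\emph{Step 4: even $i$.} If $p\nmid r$, then \eqref{string} shows that $\ell=1$ and that $\beta_1\beta_1'$ is a unit. So $\ell=\ell(r)$.

Suppose that $k=v_p(r)\ge1$ and $\ell>\ell(r)$. Then $\ell\ge5$, and Step 2 gives $\vr(w^\ell P_{i-1}Q_{i+1})>e$. Thus $\vr(P_iQ_i)=e$, which forces $\vr(Q_i)=(2d-r)\varrho$. By Step 3, $v(Q_i(0))$ is the sum of $\ell(r')$ over odd $r'>r$, and this also equals $(2d-r)\varrho$. So the zeros of $Q_i$ lie on the circle $v(X)=\varrho$, and likewise those of $P_i$.

The congruences $H(r)+H(r_{i\pm1})\equiv1$ cannot both hold. By symmetry, assume that the one for $i+1$ fails. Then $k_{i+1}=1$ and $H(r)\not\equiv0$. By \eqref{eqQ} and Step 2,
$$\vr(\gamma Q_i/Q_i-\alpha)>\ell-1+\vr(\beta/X)\ge p^k-1+2\varrho.$$
For the last inequality, note that either $\ell\ge p^k+1$, or else $\ell=p^k$, $H(r)\equiv1$ and $w\mid\beta_1$. This contradicts Lemma \ref{sen}. Hence $\ell_i\le\ell(r_i)$ for all $i$.

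By the last sentence of \S\ref{euclid} and Lemma \ref{resolvent},
$$\sum_{0<i<I}\ell_i=\nu(1-c)+\nu(c)=ne+d-3d/p+[c\equiv0]+[c\equiv1]=\sum_{0<r<2d}\ell(r).$$
So all our inequalities are equalities, and no $r$ with $\ell(r)>0$ is omitted.
\end{proof}

We record two consequences of the proof. Each $k_i$ is $1$ or $3$, and a step of length $3$ leads from $H\equiv-1$ to $H\equiv2$. If $i$ is odd and $H(r_i)\not\equiv0$, then $\beta_1'$ is a unit.

\begin{lemma}\label{inner}
Let $B$ be a matrix of functions on the disc $v(u)>1$, with even diagonal entries, $B(0)=1$, and nowhere vanishing determinant. Suppose that $\diag(\chi_1,\chi_2)\gamma(B)=BG$, where $\{\chi_1(0),\chi_2(0)\}=\{q,1\}$. Suppose that the $\chi_k$ and $G_{kk}$ are constant modulo $u\OO[[u/w]]$, and that $G_{12}G_{21}\in wu\OO[[u/w]]$. Then $B_{kk}\in1+\frac uw\OO[[u/w]]$. For $k\neq l$ and $s>1/2$ we have $v_s(B_{kl})=v_s(G_{kl})-1$.
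\end{lemma}

\begin{proof}
We have $\chi_k\gamma B_{kl}-G_{ll}B_{kl}=B_{kk}G_{kl}$, and the left side has valuation $v_s(B_{kl})+1$. Hence $v_s(B_{12}B_{21})>v_s(B_{11}B_{22})$. So $v_s(B_{11}B_{22})=v_s(\det B)=0$. As $v_s(B_{kk})\le0$, both these valuations vanish.
\end{proof}

\subsection{Identification of the reductions}
For any scalar $\vartheta\neq0$, the matrix \eqref{Ai} gives a basis of $\mathcal M$ on $v(X)>\varrho/p$, in the frame $(u^{c_1}\e_1,\vartheta Xu^{c_2}\e_2)$. Here $\vartheta y$ is a constant multiple of $x$, and
$$v(\vartheta y)=v(x)+N_i-\nu(1-c)+v(\Omega).$$
For $r_i=2m+1$ put $\xi=\vartheta yQ_{i+1}(0)/\varpi$. By Proposition \ref{cf},
\begin{equation}\label{position}
v(\xi/x)=\sum_{j=1}^m\ell(2j)-\nu(1-c)+v(\Omega)+e/2.
\end{equation}
Suppose that $c$ is chosen with $H(2m+1)=h_m\in[1,p]$. Then
$$\sum_{j=1}^m\ell(2j)=\sum_{j=1}^mp^{v_p(j)}+\lfloor H(0)/p\rfloor.$$
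By Lemma \ref{resolvent}, $\lfloor H(0)/p\rfloor-\nu(1-c)$ increases by $2$ when $c$ increases by $1$. So after one rescaling of $x$, the right side of \eqref{position} equals $t_m$, for every $m<d$ with $h_m\ne0$.

Now let $A^\flat$ be a basis matrix in the invariant frame $(u^{c_1}\e_1,\vartheta u^{c_2}\e_2)$. Write $A^\flat=A^\flat(0)B=\diag(u^m,u^{d-m})A_\infty$. The matrix of this basis is
\begin{equation}\label{frob}
\sQ=\varphi(B)^{-1}g\diag(u^{n_1},u^{n_2})A_\infty,\qquad g=\varpi A^\flat(0)^{-1}\mat0\vartheta{\vartheta^{-1}}0,
\end{equation}
where $n_1=c_1-pc_2+m$ and $n_2=c_2-pc_1+d-m$. We have $n_1-n_2=H(2m)$ and $n_1+pn_2\equiv M_m+p\pmod{p^2-1}$. If $H(2m+1)=h_m$, it follows that $\omega^{n_2}=\omega^{j_m+1}$.

Suppose that $A^\flat$ is integral, has determinant $E$ up to a unit, and satisfies $A^\flat(0)=(\text{diagonal})\cdot C$ with $C\in{\rm GL}_2(\OO)$. Then Lemma \ref{inner} applies to $CBC^{-1}$, and gives
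\begin{equation}\label{Bbound}
B\in1+\tfrac uwM_2(\OO[[u/w]]).
\end{equation}

There are four computations. In each, $m<d$ and $c$ is chosen so that $H(2m+1)=h_m$.

\smallskip
\emph{(a) The circles with $2\le h_m\le(p+1)/2$.} Let $r_i=2m+1$, so that $k_{i+1}=1$. Take
\begin{equation}\label{flat}
A^\flat=\mat{P_i/X}{-y'P_{i-1}}{yQ_{i+1}}{XQ_i}
\end{equation}
with $y'=1$. By \eqref{linear}, we may take $C=\smat{*w^{\ell_i-1}}110$. So \eqref{Bbound} holds, and
$$g=\mat{*\xi^{-1}}0{*w^{\ell_i-1}\xi^{-1}}{*\xi}.$$
The matrix $\diag(u^{h_m-1},1)A_\infty$ has $v_{1/4}\ge0$. Its reduction is upper triangular over $\F[[u]]$, with value $\smat0{*[k_i=3]}0*$ at $u=0$.

If $v(\xi)=0$, Lemma \ref{approx}(1) applies with $s=1/4$. Indeed the loss is at most $(h_m-1)/2\le(p-1)/4$, and $\delta\ge p/2-1-(p-1)/4\ge1/2$. We obtain
$$\Vb_x\cong\rb\bigl(j_m+1,h_m-1;\ *\xi+*[k_i=3]w^{\ell_i-1}\xi^{-1}\bigr).$$
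By Proposition \ref{cf}, $k_i=3$ exactly when $h_m=2$ and $p\nmid m$. In that case $\ell_i=1+[m\equiv1]$. This proves Theorem \ref{main1}(1) for $h_m\le(p+1)/2$. The other cases follow by exchanging the coordinates, which replaces $\xi$ by $*/\xi$.

\smallskip
\emph{(b) One point with irreducible reduction, for $m>0$ and $2\le h_m\le(p+3)/2$.} If $h_m=2$, assume that $p\mid m$. Then $2m=r_i$ for some $i$, and $k_{i+1}=1$. Take $x$ with $v(x)=1/4-t_m$, and $\vartheta=\varpi/Q_i(0)$. Then $v(y)=1/4$ and $v(y')=\ell_i-1/4$.

We use the basis $A$ itself. Write $A=A(0)B=\diag(u^m,u^{d-m})A_\infty$. Up to a power of $X$, the matrix is
$$\varphi(B)^{-1}\smat0**0\diag(X^{2h_m-p-3},1)A_\infty.$$
Here $v_{1/4}(A_\infty^{\pm1})\ge0$, and $A_\infty$ has diagonal reduction. At $s=1/4$ the loss is at most $(p-1)/4$. Lemma \ref{inner} bounds $B_{12}$ by $y'X/w$ and $B_{21}$ by $yX/w$. Moving $\varphi(B)^{-1}$ to the right, we find
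$$\delta\ge\min\Bigl(\frac p2-1,\ \frac{p-3}4,\ \ell_i+\frac{h_m}2-2\Bigr)\ge\frac12.$$
So Lemma \ref{approx}(1) applies. Dividing the second basis vector by $X$, we get an antidiagonal reduction with orders $n_1,n_2$. Thus $\Vb_x\cong\ind\omega_2^{M_m+p}$.

The same formula holds for $(x,m)=(0,0)$ and $(\infty,d)$, where we may take $A^\flat=\diag(1,E)$ and $\diag(E,1)$.

\smallskip
\emph{(c) The case $h_m=1$, $p\mid m$.} We have $r_i=2m+1$ for some $i$, with $\ell_i=k_i=k_{i+1}=1$. A column operation turns \eqref{flat} into
$$A^\flat=\mat{P_i/X}{y''P_{i-2}/X}{yQ_{i+1}}{Q_{i-1}},\qquad v(yy'')=1+\ell_{i-1}=p^{v_p(m)}.$$
If $m=0$, put $y''=0$. Take $\vartheta=\varpi/Q_{i-1}(0)$, so that $\xi=y/w$. By \eqref{linear} for $i$ and $i-2$, we may take $C=\smat1{*y''/w}{y/w}1$. Hence
$$\Tr g=*y/w+*y''/w=\alpha_mx+\beta_m/x,$$
with $v(\alpha_m)=t_m$. For $m>0$ we have $v(\alpha_m\beta_m)=p^{v_p(m)}-2=t_m-t_{m-1}$.

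If this trace is integral, so are $y/w$ and $y''/w$. Then $C,g\in{\rm GL}_2(\OO)$, and $A_\infty$ has $v_{1/4}\geq0$ and diagonal reduction. Lemma \ref{approx} applies with $s=1/4$ and no loss. After changing $\alpha_m$ and $\beta_m$ by units, we obtain Theorem \ref{main1}(2) in this case. The case $m=d$ is symmetric to $m=0$.

\smallskip
\emph{(d) The case $h_m=1$, $p\nmid m$.} Now $r_i=2m-1$ and $r_{i+1}=2m+2$ for some $i$. Since $\ell(2m)=0$, the element $\xi$ attached to $i$ has $v(\xi/x)=t_m$. Begin with \eqref{flat} for $y=1$. Then $\vr(A_\infty)>-1-2\varrho$, and
$$\overline A_\infty=\mat{f_1/u}0{f_2/u}{uf_3},\qquad f_k\in\F[[u]]^\times.$$
By \eqref{eqQ} and \eqref{eqP}, the quotient $f=\overline Q_{i+1}/(X^{2c-1}\overline P_i)$ satisfies $\gamma f/f=1+*u^2+\cdots$, because $\beta_1'$ is a unit. Also $f$ is $f_2/f_1$ times a power of $X$ whose exponent is divisible by $p$. So $f_2/f_1$ has nonzero linear term.

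It follows that $\overline A_\infty\in(1+\mathsf N/u){\rm GL}_2(\F[[u]])$, where $\mathsf N$ is a nonzero nilpotent matrix whose image is not a coordinate axis. By Hensel's lemma, we may multiply $A^\flat$ on the right by an element of ${\rm GL}_2(\OO_0[[u]])$ so that
$$A_\infty=1+\sum_{k\ge1}A_ku^{-k}\equiv1+\mathsf N/u\pmod w,\qquad v(A_k)>\tfrac45(k-1)-1.$$

Up to a scalar in $1+u\OO_0[[u]]$, the element $\gamma$ acts on this basis by the integral matrix $G=A_\infty^{-1}\diag(\chi',1)\gamma(A_\infty)$. Here $\chi'\equiv q\pmod{(p,u^p)}$, because $H(2m)=0$. So $\overline G(0)=1+*\mathsf N$. Write $A^\flat(0)=(\text{diagonal})\cdot C$, where $C$ has primitive rows. These rows are left eigenvectors of $G(0)$, with eigenvalues $q$ and $1$. Therefore $\overline C\mathsf N=0$, all entries of $C$ are units, and $v(\det C)=1$. Consequently $\Tr g=\alpha_mx+\beta_m/x$, with $v(\alpha_m)=t_m$ and $v(\alpha_m\beta_m)=-1=t_m-t_{m-1}$.

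Since $n_1=n_2$, we may conjugate \eqref{frob} by ${\rm GL}_2(\OO_0)$ to make $\mathsf N$ upper triangular. By the \emph{$\epsilon$-shift} we mean the further conjugation which multiplies upper right entries by $w^\epsilon$. We estimate the three factors of \eqref{frob} after the $\frac12$-shift.

First, suppose that $\Tr g$ is integral, so that $v(\alpha_mx)=-1/2$. Before shifting, $g\in\diag(w^{-1/2},w^{1/2}){\rm GL}_2(\OO)$. As its trace is integral, its $\frac12$-shift lies in ${\rm GL}_2(\OO)$.

Second, the lower left entry of $\overline G$ is divisible by $u^p$. So the $1$-shift of $G$ is constant modulo $u\OO[[u/w]]$, and its value at $0$ is diagonalizable over $\OO$. By Lemma \ref{inner}, the $1$-shift of $B$ satisfies \eqref{Bbound}. After the $\frac12$-shift, therefore, $v_{1/6}(\varphi(B)-1)\ge p/3-3/2>0$.

Third, let $wb$ be the lower left entry of $A_\infty$. Modulo $w^2$, the poles of $A_\infty$ have order at most three. So the polar part of $G_{21}$ modulo $w^2$ is that of $w(\gamma-1)b$. It vanishes, so $\overline b$ has at most a simple pole. After the $\frac12$-shift we thus have $v(A_1)\ge\frac12$, $v(A_2),v(A_3)\ge1$, and $v(A_4)\ge\frac32$. For $k\ge5$ we have $v(A_k)\ge\frac45(k-1)-\frac32\ge k/3$. Hence $\overline A_\infty=1$ and $v_{1/6}(A_\infty)\ge0$.

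Lemma \ref{approx} applies with $s=1/6$ and no loss, and the reduction is $u^{n_2}\overline g$. This completes the proof of Theorem \ref{main1}(2).

\subsection{End of the proof of Theorem \ref{main1}}
Parts (1) and (2) provide isolated discs. Each $m<d$ contributes $2$ to $\sum n_{a,b}$ if $2\le h_m\le p-1$, once for each ordering of the two characters. It contributes $1$ if $h_m\in\{1,p\}$. By Lemma \ref{length}, Proposition \ref{count} applies.

Consider a connected component of the complement of the sets in (1) and (2). It contains $0$, or $\infty$, or a point given by (b) or by its symmetric version. So the reduction on it is constant and known. To see that it is given by (3), note that $\ind\omega_2^{M_l+p}$ is the same for $l=m,m+1$ if $h_m=0$, and for $l=m-1,m+1$ if $h_m=1$. \qed

\section{Types induced from a ramified extension}

Suppose that $L$ is ramified, and put $d'=d/p$. Let $\pi_0\in\OO$ be a root of $E(X^2)$, and put $z=X/\pi_0$. Note that $v(\pi_0^p)=p\varrho=\kappa$. We use a frame $X^{c_0}\e_\pm$ of eigenvectors for descent. Let $\Lambda_x\subset\OO\langle z\rangle^2$ be the lattice of integral sections of $\mathcal M$ on the disc $v(z)\ge0$. The quotient $\OO\langle z\rangle^2/\Lambda_x$ is $\OO$-free. It is supported in the two residue discs $z\equiv\pm1$, which are exchanged by $\sigma$. In the first of them, the filtration is spanned by
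$$(\e_++\e_-)+x\Omega(\e_+-\e_-),\qquad\Omega\in L(q)\otimes_LF,\quad\gamma\Omega=q^2\Omega.$$
The matrix $S$ identifies $V_{-x}$ with the quadratic twist of $V_x$.

\subsection{Descent of the lattice}
Let $\exp$ and $\log$ denote the usual series, truncated in degrees $<p$. Put
$$w_0=\log q,\quad t=w_0/X,\quad\zeta=1/z,\quad W=\zeta^p-\pi_0^{p-1}\zeta,\quad Z=1/W,\quad\fa=(\pi_0^{p+1}).$$
On the circle $v(z)=0$, both $p$ and $t^{p-1}$ vanish modulo $\fa$.

\begin{lemma}\label{descent}
On the circle $v(z)=0$, the module $\exp(tS)\Lambda_x$ is generated modulo $\fa$ by its intersection $\Lambda_x'$ with $(\OO/\fa)[Z^{\pm1}]^2$. Hence $\Lambda_x$ is generated there by vectors $\mathbf f$ with $(\gamma-1)\mathbf f\in\pi_0\fa\Lambda_x$.
\end{lemma}

\begin{proof}
By Lemma \ref{normal}, conjugation by $\exp(tS)$ turns the action of $\gamma$ into the substitution $\zeta\mapsto\zeta+\pi_0$, modulo $\pi_0\fa$. So $\exp(tS)\Lambda_x$ is stable modulo $\fa$ under
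$$\partial:f\mapsto\bigl(f(\zeta+\pi_0)-f(\zeta)\bigr)/\pi_0.$$
The ring $(\OO/\fa)[z^{\pm1}]$ is free of rank $p$ over $(\OO/\fa)[Z^{\pm1}]$, and $\partial$ is linear over this subring. Modulo $\mm$ we have $\partial=d/d\zeta$. By Nakayama's lemma, $\zeta$ and $\partial$ generate the full matrix algebra over the subring. The lemma follows.
\end{proof}

\begin{prop}\label{radii}
There are constants $a_i$, $0\le i<d'$, with valuations as in Theorem \ref{main2} and with the following property. Put $i'=d'-1-i$. Suppose that $v(a_{i+1})<v(x)<v(a_{i-1})$, omitting undefined conditions. Then $\overline\Lambda_x=\mathsf D\Lambda''$, where $\mathsf D$ acts on $\e_+\pm\e_-$ by $(Z\mp1)^i(Z\pm1)^{i'}$, and $\Lambda''$ is generated by the $f\in\F[Z]^2$ with
$$f(\pm1)\in\F(\e_+\pm\overline\xi_0\e_-),\qquad\xi_0=\frac{a_i-x}{a_i+x}.$$
\end{prop}

\begin{proof}
Run Euclid's algorithm in $\OO[[z-1]]$, in the basis $\e_+\pm\e_-$. Take for $Q_0$ the distinguished factor of $E$, which has degree $d$, and for $Q_1$ a primitive multiple of $\Omega$. Let $v(x)=v(a_i)$ be the circle on which $v(y)=0$ in \eqref{Ai}. Then $v(a_{i-1})-v(a_i)=\ell_i$.

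On this circle $\overline\Lambda_x$ is locally generated by $(\overline P_i,\overline y\overline Q_{i+1})$ and $(0,\overline Q_i)$. It is stable under $d/dz$ by Lemma \ref{descent}, so $p\mid r_i$. It is stable under $(z-1)^p\diag(1,-1)$ by Lemma \ref{psi}, so $r_{i+1}-r_i\le p$. Hence $r_i=pi$. Stability under $d/dz$ also shows that $(z-1)^{p(i-i')}\overline Q_{i+1}/\overline P_i$ is constant modulo $(z-1)^p$. Rescaling $a_i$ by a unit and applying $\sigma$, we get the description of $\overline\Lambda_x$. It remains to compute the $\ell_i$.

\emph{They are integers.} At $x=a_i$, the local lattice contains a unique pair of polynomials $(P,C)$ with $P$ monic of degree $pi$ and $\deg C<d-pi$. By the above, $P(0)$ and $C(0)$ are units. By uniqueness, $C(0)/(xP(0))$ lies in $L(q)$, whose value group is $\Z$. So $v(a_i)\in\Z$.

\emph{An upper bound.} Let $0<i<d'$ and take $y'=1$. The second coordinates of the local lattice form the ideal $(Q_i,w^{\ell_i}Q_{i+1})$. So one of the generators in Lemma \ref{descent} has second coordinate $Q$ of Weierstrass degree $d-pi$, and $\gamma Q\in(Q,\pi_0^{p+2}w^{\ell_i})$. Replace $Q$ by its distinguished factor, regarded as a monic polynomial in $X$. Divide $\gamma Q$ by $Q$ in $\OO[[X]]$, and apply Lemma \ref{sen}. This gives
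$$\ell_i+(p+2)\varrho\le p^{1+v_p(i)}-1+\varrho.$$
As $\ell_i$ is an integer, $\ell_i\le p^{1+v_p(i)}-(p+3)/2$.

\emph{A lower bound for $N=\sum\ell_i$.} Give $\OO[1/p]\otimes_{\Qp}F$ the tensor product valuation. Its unit ball is the product of two conjugate copies of $\OO[z]/(Q_0)$. We compute in two ways the operator valuation of the projector $\Pi$ onto the $q^2$-eigenspace of $\gamma$.

On the first factor, $\Pi f=\Omega\Tr(\Omega^{-1}f)/d$. By \eqref{breaks}, the different of $\OO[z]/(Q_0)$ is generated by a constant of valuation $ne-(d-1)(1-\varrho)$. By the last sentence of \S\ref{euclid}, the valuations of $\Omega$ and $\Omega^{-1}$ add up to $-N$. The second factor gives the same answer, so
$$v(\Pi)=-N-(d-1)(1-\varrho).$$
On $F^\circ$ we have $\Pi=\Phi'(q^2)^{-1}\frac{\Phi(\gamma)-\Phi(q^2)}{\gamma-q^2}$. The last quotient is a monic polynomial of degree $e-1$ in $q^2-1$, with coefficients in $\Z[\gamma]$. The powers $(q^2-1)^l$ for $l<e$ are orthogonal over $\Qp$. So $v(\Pi f)\le v(f)+d-1-ne$ for $f\in F^\circ$.

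The different of $F/F'$ has exponent $2d-2$. So some $f\in\mm_F$ has $v(p^{-1}\Tr_{F/F'}f)=-p\varrho$, and its projection to $F^\circ$ has the same valuation. Hence $v(\Pi)\le d-1-ne-(p+1)\varrho$. Comparing the two computations gives
$$N\ge(n-1)e-\tfrac{p+3}2(d'-1).$$
This is the sum of the upper bounds, so each of them is attained.
\end{proof}

\subsection{The central region}
All the matrices $\sQ$ below have a common scalar factor, which is $X^{n_0}$ times a unit of $\OO[[u]]$, with $n_0=d-(p-1)c_0$. We omit it. We will meet bases $(\mathbf b_1,\mathbf b_2)$ in which the first coordinate of $\mathbf b_1$ has the parity of an integer $j$. Choose $c_0$ modulo $2$ so that $(X\mathbf b_1,\mathbf b_2)$ is invariant when $j+\iota$ is odd. Then $(\mathbf b_1,X\mathbf b_2)$ is invariant when $j+\iota$ is even. Put $b_0=n_0-\kappa$. With these conventions, the reduced matrix
\begin{equation}\label{shape}
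S^{j+\iota}\mat0{*\lambda^{-1}X^{-j}}{*\lambda X^j}0
\end{equation}
gives $\rb_{\kappa-j}(*\lambda)$ if $j+\iota$ is odd, and $\rb_{\kappa-j+1}(0)$ if $j+\iota$ is even.

Suppose that $\xi_0$ is a unit in Proposition \ref{radii}. Then $\overline\Lambda_x$ has the basis $\mathsf D\smat Z{1/\overline\xi_0}{\overline\xi_0}Z$. So $\Lambda_x$ has a polynomial basis $A=z^d(1+O(1/z))$, and
$$\overline A(0)=\mat0{1/\lambda}\lambda0,\qquad\lambda=(-1)^i\,\overline\xi_0=\overline{\prod_l\frac{a_l-x}{a_l+x}}.$$
We have $\varphi(A)=A(0)(1+O(X^p/\pi_0))$. So Lemma \ref{approx} applies with no loss, for any $s\in(\varrho/p,\varrho)$. After exchanging the columns we get the case $j=0$ of \eqref{shape}. This proves Theorem \ref{main2}(2) outside the discs $v(\pm x/a_i-1)>0$.

\subsection{A normal form near $a_i$}
Now let $x$ vary in the disc $v(x/a_i-1)>0$. Lemma \ref{descent} and the description of $\overline\Lambda_x$ hold over $\OO[[x/a_i-1]]$, with the same proofs. We construct $\xi,\mathsf P,\mathsf d,\mathsf R$ and $K_j$ below over this ring. They therefore depend analytically on $x$, and their reductions do not depend on $x$.

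Modulo $\mm$, the module $\Lambda'_x$ has the basis $\mathsf D\smat10{\xi_0Z}{Z^2-1}$. So the quotient by $\Lambda_x'$ is free on the vectors $Z^l\e_+$ $(0\le l<d'-1)$ and $Z^l\e_-$ $(0\le l\le d')$. Express $Z^{d'-1}\e_+$ and $Z^{d'+1}\e_-$ in terms of these vectors. Using parity, we obtain a basis of $\Lambda_x'$ which is polynomial in $Z$, of the form
$$Z^{d'}\mat{W+O(W^3)}{O(W^2)}{\xi+O(W^2)}{W^{-1}+O(W)}=Z^{d'}\mathsf P(W)\,\Xi,\qquad\Xi=\mat W0\xi{W^{-1}}.$$
Here $\mathsf P$ is a polynomial matrix with $\mathsf P(0)=1$, and $\xi$ is a unit multiple of $\xi_0$ modulo $\mm$. The value of this basis at $Z=0$ is an invertible diagonal matrix $\mathsf d^{-1}$. Lift $\xi$, $\mathsf P$ and $\mathsf d$ to characteristic zero. Then $\xi$ is a coordinate on our disc.

Consider
$$A_0=\exp(-tS)\,Z^{d'}\mathsf P(W)\,\Xi\,\mathsf d\,\exp(tS).$$
Modulo $\fa$ we have $t^{p-1}=0$, and $Z$ is a polynomial divisible by $z^p$. So modulo $\fa$ the matrix $A_0$ is a polynomial in $z$, congruent to $1$ modulo $z^2$, and it is a basis of $\Lambda_x/\fa$. Lift it to a polynomial basis $A$ of $\Lambda_x$. Both $AA_0^{-1}-1$ and $\varphi(A)-1$ have $\vr\ge(p+1)\varrho>\kappa$.

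From now on we apply Lemma \ref{approx} with $s$ slightly less than $\varrho$, and $\vr$ means the limit of $v_s$ from below. Strict inequalities at $\varrho$ persist for such $s$, and $A$ is a basis of $\mathcal M$ on $v(X)\ge s$.

Change basis by $\mathsf P_0=S^\iota\mathsf P(\pi_0^p/X)S^\iota$, which is invertible on $v(X)<p\varrho$. The matrix becomes
\begin{equation}\label{nf}
\sQ=S^\iota\,\sh\,\mathsf L\,\Xi\,\mathsf R,\qquad\vr(\sh-1)>\kappa,
\end{equation}
where $\mathsf L=\mathsf P(\zeta^p)^{-1}\exp(-tS)\mathsf P(W)$ and $\mathsf R=\mathsf d\exp(tS)\mathsf P_0$. Since $\zeta^p-W=\pi_0^p/X\in\mm t$, we have
$$\mathsf L\in1+tM_2(\OO[[t,\zeta^p]]),\qquad\mathsf R\in{\rm GL}_2(\OO[[t]]),\qquad\mathsf R\equiv\mathsf d\exp(tS)\pmod\mm.$$

\begin{lemma}\label{lambert}
Let $\mathsf R$ have the last two properties, with even diagonal and odd off-diagonal entries. For $0\le j\le\kappa$ there is $K_j\in{\rm GL}_2(\OO[1/t])$, with constant term $S^j$, such that $\mathsf RK_j=\diag(t^{-j},t^j)J$. Here $J\in{\rm GL}_2(\OO[[t]])$ has the same parity as $\mathsf R$.
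\end{lemma}

\begin{proof}
Suppose that $J_{21}/J_{22}$ has unit linear coefficient $c$. Then multiplication by $\smat{-1/(ct)}110$ passes from $j$ to $j+1$. Modulo $\mm$, this process computes Lambert's continued fraction
$$\tanh t=1/(1/t+1/(3/t+1/(5/t+\cdots))).$$
So at the $j$th step $c\equiv*/(2j-1)$, and only terms of degree at most $2j-1\le p-2$ are involved.
\end{proof}

Put $Y=\varphi(1/t)=X^p/w_0$, so that $\vr(Y)=\kappa-1\ge1$.

\subsection{The circles $v(\xi)=j$ with $1\le j\le\kappa-2$}\label{circles}
Write
$$\Xi=\mat W{-1/\xi}\xi0U,\qquad U=\mat1{1/(\xi W)}01.$$
In the $p$-adic completion of $\OO((t))$ we have $U\equiv1\pmod\mm$. By Hensel's lemma $U\mathsf R=\mathsf R'U'$, where $\mathsf R'\in{\rm GL}_2(\OO[[t]])$ is congruent to $\mathsf R$ and $U'\in1+t^{-1}M_2(\OO\langle t^{-1}\rangle)$. The formula $U'=\mathsf R'^{-1}U\mathsf R$ shows that $U'$ is invertible on the whole open unit $X$-disc.

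Apply Lemma \ref{lambert} to $\mathsf R'$, and change basis by $U'^{-1}K_j$. Then \eqref{nf} becomes
$$S^{j+\iota}\,\mathsf b\,\sh\,\mathsf L\mat{Wt^{-j}}{-t^j/\xi}{\xi t^{-j}}0J,\qquad\mathsf b=1+O(Y).$$
Take for $\sM$ this product with $\mathsf b\sh$ omitted. It is integral with integral inverse, and it reduces to \eqref{shape} with $\lambda=\overline{\xi/w^j}$. The loss is at most $2j(1-\varrho)=j+j/p<\kappa$. Also $\delta\ge\kappa-1-j-j/p>1/2$. So Lemma \ref{approx}(1) applies, and $\Vb_x$ is given by \eqref{shape}.

\subsection{The disc $v(\xi)\ge\kappa-1$}\label{enddisc}
Let $a\in\{0,1,2\}$ be such that $j=\kappa-a$ has $j+\iota$ odd. Change basis in \eqref{nf} by $K_j$. We get
$$S\,\mathsf H\diag(Wt^{-j},W^{-1}t^j)J,\qquad\mathsf H=\mathsf b\,\sh\,\mathsf L\mat10{\xi/W}1.$$
Here $\mathsf b\in1+YM_2(\OO[Y])$ has even diagonal and odd off-diagonal entries. Let $b_1$ be the coefficient of $Y$ in $\mathsf b_{21}$, and put $\xi_a=\xi/\pi_0^p+b_1/w_0$. We claim that
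\begin{equation}\label{LU}
\mathsf H=\mat10{\xi_aX^p+tf}1\sh_1,\qquad\vr(\sh_1-1)>0,\quad\vr((\sh_1)_{21})>\kappa,
\end{equation}
for some $f\in\OO[[t,\zeta^p,X]]$.

Since $\vr(\mathsf H-1)>0$, it suffices to compute $\mathsf H_{21}/\mathsf H_{11}$ up to terms with $\vr>\kappa$. For this we may drop $\sh$. Note that $\xi/W\in\OO\cdot Y(1-X^{p-1})^{-1}$. So the quotient is an integral series in $t,\zeta^p,Y,X^{p-1}$ which is odd in the first three variables, and in which $\zeta^p$ occurs only together with $t$.

Since $Y\zeta^p\in\OO$, the monomials whose degree in $Y$ is at most their degree in $\zeta^p$ can be collected in $tf$. The monomial $Y$ contributes $\xi_aX^p$. Every other monomial is divisible by $YX^{p-1}$, $Yt^2$, $Y^2t$ or $Y^3$, and so has $\vr>\kappa$. This proves \eqref{LU}.

We have $Wt^{-j}=w^aX^{j-p}\upsilon$ with $\upsilon\in\OO[[u]]^\times$. Change basis by $\diag(X/w^a,1)$. The new basis is invariant, and its matrix is $X^{-j-2a}$ times
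\begin{equation}\label{last}
S\mat10{w^a\xi_a+w^aw_0X^{-p-1}f}1\sh_2\diag(\upsilon,u^a/\upsilon)J'.
\end{equation}
The diagonal, lower left and upper right entries of $\sh_2-1$ have $\vr$ greater than $0$, $a$ and $\kappa-a$ respectively. As $2\varrho<1$, we still have $\vr(\sh_2-1)>0$ after moving $\sh_2$ through the diagonal matrix. The diagonal entries of $J'$ are units of $\OO[[t^2]]$, and
$$J_{21}'\in w^{1-a}\OO[[t^2]],\qquad J'_{12}\in w^{1+a}u^{-1}\OO[[t^2]].$$

\emph{Suppose that $a\le1$.} Then $J'^{\pm1}$ is integral with $\vr\ge0$, and its reduction is constant and lower triangular (diagonal if $a=0$). Take for $\sM$ the product \eqref{last} with $\sh_2$ omitted. The loss is at most
$$2\bigl((p+1)\varrho-a-1\bigr)+2a\varrho<2(p-1)\varrho.$$
So Lemma \ref{approx}(2) applies, and
\begin{equation}\label{endred}
\Vb_x\cong\rb_a(*w^a\xi_a)\quad\text{whenever $w^a\xi_a$ is integral.}
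\end{equation}

\emph{Suppose that $a=2$.} Take the point $x$ at which $\xi_2=0$. Write $J'=J''\smat10{c/w}1$, with $c\in\OO$ chosen to remove the constant term of $J'_{21}$. Then $J''^{\pm1}$ is integral with $\vr\ge0$, and has diagonal reduction. Conjugate \eqref{last} by $\smat10{c/w}1$. This replaces $J'$ by $J''$, and inserts $U_0=\smat1{c/w}01$ after $S$. Take
$$\sM=S\,U_0\mat10{w^2w_0X^{-p-1}f}1U_0^{-1}\diag(\upsilon,u^2/\upsilon)J''.$$
The error comes from $U_0\sh_2$, and it has $\delta>0$ because $\vr(u^2/w)>0$. The matrix $\sM$ is integral with integral inverse. Its reduction is antidiagonal, with orders $0$ and $2$. The loss is at most $2((p+1)\varrho-2)+4\varrho<2(p-1)\varrho$. So Lemma \ref{approx}(2) gives $\Vb_x\cong\rb_2(0)$ at this point.

\subsection{End of the proofs}
Let $a\in\{0,1\}$ have the parity required in \S\ref{enddisc}. The function $\pi_0^p\xi_a$ is congruent to $\xi$ modulo $w^{\kappa-1}$, so it too is a coordinate on the disc $v(x/a_i-1)>0$. Move $a_i$ to its zero. Then \S\ref{circles} and \eqref{endred} prove Theorem \ref{main2}(1) on the circles $v(x/a_i-1)=j$ with $j+\iota$ odd, and on the closed disc belonging to the largest such $j$.

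These sets, their negatives, and (if $\iota=1$) the circles $v(x)=v(a_i)$ provide isolated discs. For each $i$, index them by the integers $j\in[-\kappa,\kappa]$ with $j+\iota$ odd. Each $j$ contributes $2$ to $\sum n_{a,b}$, except that $j=\pm\kappa$ contributes $1$. The total is $(p-1)d'$. By Lemma \ref{length}, Proposition \ref{count} applies.

Up to sign, the remaining regions are the following. Each contains a point with the asserted irreducible reduction.
\begin{itemize}
\item The region in Theorem \ref{main2}(2) when $\iota=0$. It contains $x=0$.
\item The annuli $j<v(x/a_i-1)<j+2$ with $j+\iota$ odd and $0\le j<\kappa-2$. Use \S\ref{circles} for $j+1$.
\item The annulus with $j=\kappa-2$, when $j+\iota$ is odd. The point $\xi_2=0$ has $v(\xi)\ge\kappa-1$ and irreducible reduction. By \eqref{endred} it is not in the last closed disc, so it lies in this annulus.
\end{itemize}
This proves Theorem \ref{main2}.

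Finally, let $\rb$ be as in the second part of Corollary \ref{rings}, and put $R=R(\rb,2,\tau)$. By the two theorems, the generic fibre of $R$ consists of the stated number of discs. (In Theorem \ref{main2}(2), the exceptional values $\rb_\kappa(\pm\beta)$ are $\Vb_0$ and $\Vb_\infty$, which are induced from $L$.) By Proposition \ref{count}, this number is the Hilbert--Samuel multiplicity $e_{a,b}$ of $R\otimes\F$. So each $R/\mathfrak p$ is a two-dimensional complete domain whose special fibre has multiplicity one. By Nagata's criterion it is regular, with regular special fibre. It is therefore isomorphic to $\OO[[X]]$, which proves Corollary \ref{rings}.

\end{document}
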